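\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\XOS}{\mathrm{XOS}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\soft}[1]{\langle #1\rangle}

\title{\bfseries Approximating Nash Social Welfare Within Small Constants\\ Under $\XOS$ and Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider how well the Nash social welfare of an allocation of indivisible goods can be approximated when the valuations are only assumed to be free of complements. For subadditive valuations with demand queries, the known approximation ratio is about $375{,}000$, and the known lower bound is $2$.

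We give a randomized polynomial-time $8.5$-approximation for subadditive valuations. For $\XOS$ valuations, where the lower bound is $e/(e-1)$, the ratio improves to $3.4$. The main ingredient is a new oblivious rounding of the configuration LP. It preserves the geometric mean of every agent's value, whereas Feige's classical rounding preserves the expectation.

We also settle a question of Barman and Verma on binary $\XOS$ valuations. Using only value queries, one can compute in polynomial time a single allocation whose $p$-mean welfare is within an absolute constant of the optimum for all $p\le 1$, including the max-min objective.
\end{abstract}

\section{Introduction}
The Nash social welfare of an allocation is the geometric mean of the agents' values. It is a standard compromise between total welfare and the welfare of the worst-off agent, and its approximability has been studied at every level of the complement-free hierarchy: additive, submodular, $\XOS$, and subadditive valuations. At the first two levels, small constant factors are known \cite{CG15,GHL23,BFH26}; for submodular valuations a ratio of $3.56+\eps$ is achievable with value queries \cite{BFH26}.

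The two upper levels behave differently. Value queries do not give a sublinear approximation for $\XOS$ valuations \cite{BBKS20}. Barman and Verma \cite{BV21} showed that this barrier disappears for $\XOS$ valuations with binary marginals, but persists for subadditive ones. They asked what demand queries can achieve without the binary assumption. Barman et al.~\cite{BKKN24} obtained a sublinear ratio for $\XOS$ valuations, and Dobzinski et al.~\cite{DLRV24} then obtained a constant for all subadditive valuations. Their constant is about $375{,}000$, and we know of no smaller explicit one. In contrast, the known lower bounds are just those of social welfare maximization: $e/(e-1)$ for $\XOS$ valuations \cite{BKKN24} and $2$ for subadditive valuations (\cite{EFN19}; see \cite{CFH26}). This left room for Nash social welfare to be harder than social welfare by several orders of magnitude. The current work shows that it is not.

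The obstacle lies in rounding. Feige's procedure \cite{Fei09} gives each subadditive agent half of her fractional value in expectation, but it may give her nothing with constant probability. A geometric mean cannot tolerate this. Earlier algorithms \cite{DLRV24,CFH26} repair the failures by splitting the goods at random and rounding repeatedly, with a further loss at each step. We design a single rounding step that controls the whole lower tail.

\paragraph{Our Results.}
\begin{enumerate}
\item We develop an $8.5$-approximation algorithm for Nash social welfare under subadditive valuations, with value and demand queries (Theorem~\ref{thm:main}).

Each agent draws a bundle from a fractional solution and bids on its goods, and each good is awarded with probability proportional to the bids. An agent's bids are computed from infinitely many simulated copies of her competition, in which the competitors bid by the same rule. The real competition is exchangeable with these copies. We show that among any $2^h$ of them, the agent loses a factor of more than $O(2^h)$ against at most one (Lemma~\ref{lem:round}). A covering inequality (Lemma~\ref{lem:cover}) converts this into a bound on her value at almost no further cost.

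\item For $\XOS$ valuations, simpler bids give a ratio of $3.4$ (Theorem~\ref{thm:xos}). No $\XOS$ oracle is needed.

\item For binary $\XOS$ valuations, we compute with value queries an allocation that Lorenz dominates every other allocation up to a factor of $69$ (Theorem~\ref{thm:lorenz}). It therefore approximates all $p$-mean welfares with $p\le1$ at once, answering a question in \cite{BV21}. Without binary marginals, the max-min objective requires a ratio of $\Omega(\sqrt{n/\log n})$, even with demand queries \cite{CFH26}.
\end{enumerate}
Our ratios do not match the lower bounds. Also, the running time in Theorem~\ref{thm:main} is a polynomial of very large degree.

\paragraph{Additional Related Work.}
Reserving a matching and rematching it at the end is an established technique \cite{GKK20,LV21,GHL23}. The alternating-path argument in Lemma~\ref{lem:reduce} is that of Garg et al.~\cite{GHL23}, and our concave relaxation is essentially that of \cite{DLRV24}. Comparing an agent's competition with \emph{one} independent copy underlies Feige's guiding tree \cite{Fei09} and the prophet inequality of Correa and Cristi \cite{CC23}; for proportional bidding see \cite{CST16}. What is new here is the recursion over many weighted copies, with square-root bids, and its analysis. Lemma~\ref{lem:cover} is proved by induction on coordinates in the manner of Talagrand \cite{Tal95}; related concentration bounds appear in \cite{DLRV24,FH25}.

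Chen et al.~\cite{CFH26} study the weighted objective and recover a constant ratio for equal weights. They also report an $O(1)$-approximation by Kulkarni, Murhekar, Rivkin, and Khuller for $\XOS$ valuations, which uses demand and $\XOS$ queries. For binary $\XOS$ valuations, Pyne et al.~\cite{PVYZ26} improved the Nash social welfare ratio of \cite{BV21} from $288$ to $6$. Exact Lorenz domination is achievable for matroid-rank valuations \cite{BEF21}. Our approximate version uses the alternating trees of Haxell \cite{Hax95} with the lazy updates of Annamalai et al.~\cite{AKS17}.

\section{Notation and Preliminaries}\label{sec:prelim}
There are $n$ agents and $m$ goods. Agent $i$ has a monotone valuation $v_i:2^{[m]}\to\mathbb{Q}_+$ with $v_i(\emptyset)=0$, and values have polynomial bit length. An allocation $\mathcal A=(A_1,\dots,A_n)$ consists of disjoint bundles, and $\NSW(\mathcal A)=(\prod_i v_i(A_i))^{1/n}$. Let $\mathcal N=(N_1,\dots,N_n)$ be a Nash optimal allocation. In Sections~\ref{sec:nsw} and~\ref{sec:xos} we assume $\NSW(\mathcal N)>0$, since otherwise every allocation is optimal. Logarithms are natural, and $\eps=10^{-3}$ throughout.

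\paragraph{Valuation Classes.}
A valuation $v$ is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is $\XOS$ if it is a pointwise maximum of nonnegative additive functions, and \emph{binary} $\XOS$ if, in addition, all its marginals lie in $\{0,1\}$. A value query returns $v(S)$. A demand query, given prices $p$, returns a set maximizing $v(S)-\sum_{g\in S}p_g$.

The \emph{configuration polytope} on a set $G$ of goods consists of the vectors $x\geq0$, indexed by agents $i$ and sets $S\subseteq G$, with $\sum_S x_{iS}\le1$ for each $i$ and $\sum_i\sum_{S\ni g}x_{iS}\le1$ for each $g$. For any weights $c_i\ge0$, a vertex maximizing $\sum_{i,S}c_ix_{iS}v_i(S)$ can be found in polynomial time with demand queries \cite{BN09}.

\paragraph{Soft Values.}
The \emph{soft value} of a bounded random variable $Z$ is
\[
\soft{Z}=-2\log \E\, e^{-Z/2}.
\]
It is monotone in $Z$ and additive over independent sums. Jensen's inequality gives $\soft{tZ}\ge t\soft{Z}$ for $t\in[0,1]$. A $0/1$ variable with \emph{odds} $y$, that is, equal to $1$ with probability $y/(1+y)$, has soft value
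\[
\chi(y)=2\log\frac{1+y}{1+e^{-1/2}y},\qquad \chi(\infty)=1 .
\]
For $y\in(0,\infty]^S$, let $R(y)\subseteq S$ contain each good $g$ independently with odds $y_g$. The next two facts are proved in Appendix~\ref{app:prelim}.

\begin{proposition}\label{prop:log}
If $Z\ge0$, then $\E\log\max\{1,Z\}\ge\log\soft{Z}-0.024$.
\end{proposition}

\begin{proposition}\label{prop:odds}
For all $a,t>0$, we have (a) $1/\chi(a)\le1.021+1.271/a$, and (b) $\chi(at)+\chi(a/t)\ge\min\{1,2\chi(a)\}$.
\end{proposition}

\section{Approximation Algorithm for Subadditive Valuations}\label{sec:nsw}
Algorithm~\ref{alg} reserves one good per agent, divides the other goods by proportional bidding, and finally redistributes the reserved goods. The number $\nu_i$ has two roles. It bounds the value of each unreserved good, and the final matching makes it act as a floor on agent $i$'s value.

\begin{algorithm}[ht]
\caption{\textsc{Alg}}\label{alg}
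\begin{algorithmic}[1]
\STATE Find an injection $\tau:[n]\to[m]$ maximizing $\prod_i v_i(\{\tau(i)\})$. Set $H=\tau([n])$, $G=[m]\setminus H$, and $\nu_i=\max_{g\in G}v_i(\{g\})$ (zero if $G=\emptyset$).
\STATE Compute the targets $V_i$, the set $P=\{i:V_i>\nu_i\}$, and the distributions $\mathcal D_i$ of Lemma~\ref{lem:frac}.
\STATE Each agent $i\in P$ independently draws $(S_i,s_i)\sim\mathcal D_i$ and places a bid $b_{ig}>0$ on each $g\in S_i$.
\STATE Independently award each good that has a bid, with probabilities proportional to the bids. Let $W_i$ be the set won by agent $i$ (empty for $i\notin P$).
\STATE Find a bijection $\rho:[n]\to H$ maximizing $\prod_i v_i(W_i\cup\{\rho(i)\})$.
\STATE \textbf{return} $\mathcal A$ with $A_i=W_i\cup\{\rho(i)\}$.
\end{algorithmic}
\end{algorithm}

By subadditivity each $N_i$ contains a good of positive value, so the product in Line~1 is positive. The bids are specified in Section~\ref{sec:bids}.

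\subsection{Reduction to a Guarantee for Each Agent}
The first lemma supplies a proportionally fair fractional solution in a convenient form. Its proof is in Appendix~\ref{app:frac}.

\begin{lemma}\label{lem:frac}
In polynomial time one can compute numbers $V_i\ge0$ and, for each $i\in P=\{i:V_i>\nu_i\}$, an explicit distribution $\mathcal D_i$ over pairs $(S_i,s_i)$ with $S_i\subseteq G$ and $s_i\,v_i(S_i)=V_i$, such that
\begin{enumerate}
\item[(i)] $\sum_{i:\nu_i>0}v_i(N_i\cap G)/U_i\le(1+\eps)^2n$, where $U_i=\max\{\nu_i,V_i\}$;
\item[(ii)] $\E s_i\le1+\eps$, and always $s_i\ge\eps/2$;
\item[(iii)] $\sum_{i\in P}\E[s_i\one\{g\in S_i\}]\le1$ for every $g\in G$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:reduce}
Let $c\ge1$, and suppose that $\E\log\max\{\nu_i,v_i(W_i)\}\ge\log(V_i/c)$ for all $i\in P$. Then
\[
\E\log\NSW(\mathcal A)\ge\log\NSW(\mathcal N)-\log\big(1+(1+\eps)^2c\big).
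\]
\end{lemma}
\begin{proof}
Let $\pi(i)$ be agent $i$'s best good in $N_i\cap H$, and let $t_i$ be its value ($t_i=0$ if there is none). Put $D_i=\max\{t_i,\nu_i,v_i(W_i)\}$, which is positive. We first show that $\prod_i v_i(A_i)\ge\prod_iD_i$ for every outcome of the bidding.

Give each agent the type $t$, $\nu$, or $W$, according to a term that attains $D_i$. From each agent $a_0$ of type $\nu$, form a chain: $a_{k+1}$ is the agent of type $t$ with $\pi(a_{k+1})=\tau(a_k)$, as long as one exists. Since $\pi$ and $\tau$ are injective, the chains are finite and disjoint. Give $\tau(a)$ to each agent $a$ on a chain, and give $\pi(a)$ to every other agent $a$ of type $t$. These goods are distinct by the definition of the chains.

For any one chain, we could modify $\tau$ by giving $a_0$ her best good in $G$ and giving $\pi(a_k)=\tau(a_{k-1})$ to each later $a_k$. Optimality of $\tau$ therefore implies $\prod_k v_{a_k}(\{\tau(a_k)\})\ge\prod_kD_{a_k}$. Every agent $i$ outside the chains gets value at least $D_i$. Extending this assignment to a bijection proves the claim, by the choice of $\rho$.

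Now let $d_i=\max\{t_i,U_i/c\}$. The hypothesis gives $\E\log D_i\ge\log d_i$; for $i\notin P$ this is immediate, as $U_i=\nu_i$. By subadditivity,
\[
v_i(N_i)\le|N_i\cap H|\,t_i+v_i(N_i\cap G)\le\Big(|N_i\cap H|+c\,\frac{v_i(N_i\cap G)}{U_i}\Big)d_i ,
\]
where the fraction is read as zero if $\nu_i=0$. By Lemma~\ref{lem:frac}(i), the terms in parentheses have average at most $1+(1+\eps)^2c$. The AM--GM inequality completes the proof.
\end{proof}

\subsection{A Covering Inequality}
If several sets cover $S$, their subadditive values sum to at least the value of $S$. The following lemma is a version of this fact for random sets.

\begin{lemma}\label{lem:cover}
Let $f:2^S\to\mathbb R_+$ be monotone and subadditive, with $f(\emptyset)=0$ and $f(\{g\})\le1$ for all $g$. If the vectors $y^1,\dots,y^q$ satisfy $\sum_l\chi(y^l_g)\ge1$ for every $g\in S$, then
$\sum_l\soft{f(R(y^l))}\ge f(S)$.
\end{lemma}
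\begin{proof}
We prove a more general statement by induction on $|S|$. If monotone functions $f_1,\dots,f_q$ and a number $c$ satisfy
\begin{equation}\label{eq:cover}
\sum_l f_l(T_l)+\Big|S\setminus\bigcup_lT_l\Big|\ge c\qquad\text{for all }T_1,\dots,T_q\subseteq S,
\end{equation}
then $\sum_l\soft{f_l(R(y^l))}\ge c$. Subadditivity gives \eqref{eq:cover} for $f_l=f$ and $c=f(S)$.

The case $S=\emptyset$ is immediate. Otherwise fix $g\in S$, and let $\alpha_l$ and $\beta_l$ be the soft values of $f_l(R(y^l)\setminus\{g\})$ and $f_l(R(y^l)\cup\{g\})$. Apply the induction hypothesis on $S\setminus\{g\}$, first with $g$ added to none of the sets, and then with $g$ added only to the $l$th set. This gives
\[
\sum_k\alpha_k\ge c-1\qquad\text{and}\qquad\beta_l+\sum_{k\ne l}\alpha_k\ge c\quad\text{for each }l.
\]
Put $t=\max\{0,c-\sum_k\alpha_k\}$. Then $t\in[0,1]$, and $\beta_l\ge\alpha_l+t$ for all $l$ (by monotonicity if $t=0$). Let $I_l=\one\{g\in R(y^l)\}$. Conditioning on $I_l$,
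\[
\soft{f_l(R(y^l))}=\soft{\alpha_l+(\beta_l-\alpha_l)I_l}\ge\alpha_l+\soft{tI_l}\ge\alpha_l+t\chi(y^l_g).
\]
The sum over $l$ is at least $\sum_l\alpha_l+t\ge c$.
\end{proof}

\subsection{Bidding Against Simulated Competition}\label{sec:bids}
A \emph{scenario} $\omega$ is an infinite random tree. For each agent $i\in P$, it has an entry consisting of a draw $(S_i,s_i)\sim\mathcal D_i$ and child scenarios $\omega_{i,1},\omega_{i,2},\dots$. All draws in the tree are independent.

Child $k$ has \emph{level} $h(k)=\lfloor\log_2k\rfloor+1$ and \emph{weight} $w_k=2\cdot4^{-h(k)}$. Level $h$ thus has $2^{h-1}$ children, of total weight $2^{-h}$, and $\sum_kw_k=1$. For each good $g$, define
\[
\sigma_{ig}=\frac{2.82\,s_i}{3+s_i}\,\one\{g\in S_i\},\qquad\Lambda_g=\sum_{i\in P}\sigma_{ig}.
\]
Set $Y^d_g(\omega)=1$ for $d\le0$. For $d\ge1$, set
\begin{equation}\label{eq:rec}
B^d_{ig}(\omega)=\sum_{k\ge1}w_k\,Y_g^{d-h(k)}(\omega_{i,k}),\qquad
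Y^d_g(\omega)=1+\Lambda_g\sum_{i\in P}\sigma_{ig}B^d_{ig}(\omega).
\end{equation}
These quantities are nondecreasing in $d$. Their limits $B_{ig}$ and $Y_g$ satisfy \eqref{eq:rec} without the superscripts.

In Line~3 we sample a scenario $\omega$ and use the draws at its root. The \emph{ideal bids} are
\[
b_{ig}=\sigma_{ig}\sqrt{B_{ig}(\omega)}.
\]
By Cauchy--Schwarz, $\sqrt{Y_g}$ bounds the total bid on $g$. Hence each agent bids in proportion to a weighted root mean square of such bounds, taken over her simulated scenarios. We analyze the ideal bids first and truncate them afterwards.

\begin{lemma}\label{lem:finite}
For every good $g$, we have $\E\Lambda_g^2\le1-\eps$ and $\E Y_g\le1/\eps$.
\end{lemma}
\begin{proof}
Cauchy--Schwarz and Lemma~\ref{lem:frac}(iii) give $(\sum_i\E\sigma_{ig})^2\le\sum_i\E[\sigma_{ig}^2/s_i]$. Using independence and $8(1+s)\le(3+s)^2$,
\[
\E\Lambda_g^2\le\sum_i\E\sigma_{ig}^2+\Big(\sum_i\E\sigma_{ig}\Big)^2
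\le\sum_i\E\Big[\sigma_{ig}^2\frac{1+s_i}{s_i}\Big]
\le\frac{2.82^2}{8}\sum_i\E[s_i\one\{g\in S_i\}]\le1-\eps .
\]
Children are independent of the draws at their parent. By induction, $\E Y^d_g\le1+(1-\eps)/\eps=1/\eps$. Monotone convergence gives the bound for $Y_g$.
\end{proof}

The next lemma is the core of the analysis.

\begin{lemma}\label{lem:round}
With the ideal bids, every $i\in P$ satisfies $\E\log\max\{\nu_i,v_i(W_i)\}\ge\log V_i-2.007$.
\end{lemma}
\begin{proof}
Fix $i$ and condition on her draw $(S,s)$. Write $\sigma=2.82s/(3+s)$ and $f=v_i/\nu_i$, so that $f(S)=V_i/(s\nu_i)$.

\medskip\noindent\emph{Step I: Exchangeable copies.}
Let $\omega^0$ be $\omega$ with agent $i$'s entry replaced by an independent copy, and let $\omega^k=\omega_{i,k}$ for $k\ge1$. Then $\omega^0,\omega^1,\dots$ are independent scenarios, and they are independent of $(S,s)$. The competing bids on a good $g$ satisfy
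\[
\sum_{j\ne i}b_{jg}\le\Big(\sum_{j\ne i}\sigma_{jg}\Big)^{1/2}\Big(\sum_{j\ne i}\sigma_{jg}B_{jg}\Big)^{1/2}\le\sqrt{Y_g(\omega^0)} .
\]
With $\oplus$ denoting bitwise exclusive or, define for $l\ge0$ and $g\in S$
\[
y^l_g=\sigma\left(\frac{\sum_{k\ge1}w_kY_g(\omega^{l\oplus k})}{Y_g(\omega^l)}\right)^{1/2},
\qquad z^l=\frac{\nu_i}{V_i}\,\soft{f(R(y^l))}.
\]
Here the soft value is taken over $R$ only, so $z^l$ is a function of the scenarios. Given the scenarios, agent $i$ wins the goods $g\in S$ independently, with odds at least $y^0_g$. Proposition~\ref{prop:log} therefore gives
\begin{equation}\label{eq:z0}
\E\log\max\{\nu_i,v_i(W_i)\}\ge\log V_i+\E\log z^0-0.024 .
\end{equation}
For any $u$, the relabeling $l\mapsto l\oplus u$ preserves the joint law of the scenarios, and hence that of the $z^l$. In particular, $z^0$ and $z^1$ have the same law, and so do all the pairs $(z^{2u},z^{2u+1})$.

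\medskip\noindent\emph{Step II: No two copies are both bad.}
Let $X_h=3.021\,s+0.319\cdot2^h(3+s)$. We claim that
\begin{equation}\label{eq:pair}
z^l+z^{l'}\ge2/X_h\qquad\text{for all distinct }l,l'<2^h.
\end{equation}
Indeed, $1\le l\oplus l'<2^h$, so $w_{l\oplus l'}\ge2\cdot4^{-h}$. Put $a=\sqrt2\,\sigma/2^h$ and $t_g=(Y_g(\omega^{l'})/Y_g(\omega^l))^{1/2}$. Then $y^l_g\ge at_g$ and $y^{l'}_g\ge a/t_g$.

Let $q=\lceil1/(2\chi(a))\rceil$. By Proposition~\ref{prop:odds}(b), $q$ copies of $y^l$ together with $q$ copies of $y^{l'}$ satisfy the hypothesis of Lemma~\ref{lem:cover}. Thus $q(z^l+z^{l'})\ge1/s$. By Proposition~\ref{prop:odds}(a),
\[
2qs\le s\Big(3.021+\frac{1.271}{a}\Big)=3.021\,s+\frac{1.271}{2.82\sqrt2}\,2^h(3+s)\le X_h ,
\]
which proves \eqref{eq:pair}.

\medskip\noindent\emph{Step III: The expected logarithm.}
By \eqref{eq:pair}, at most one index $l<2^h$ has $z^l<1/X_h$. These indices form $2^{h-1}$ identically distributed pairs. Hence $Z=\min\{z^0,z^1\}$ satisfies $\Pr[Z<1/X_h]\le2^{1-h}$ for all $h\ge1$. In other words, $Z$ stochastically dominates the variable that equals $1/X_h$ with probability $2^{1-h}$, for $h\ge2$.

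The case $h=1$ of \eqref{eq:pair} also gives $\log z^0+\log z^1\ge\Psi(Z)$, where
\[
\Psi(t)=\log t+\log\max\{t,\;2/X_1-t\}
\]
is nondecreasing. Consequently,
\begin{equation}\label{eq:F}
\E[\log z^0\mid S,s]\ge\sum_{h\ge2}2^{-h}\Psi(1/X_h)=-\sum_{h\ge2}2^{-h}F_h(s),
\qquad F_h(s)=\log\frac{X_1X_h^2}{2X_h-X_1}.
\end{equation}

\medskip\noindent\emph{Step IV: Averaging over the draw.}
Each of $X_1$, $X_h$, and $2X_h-X_1$ has the form $3.021s+0.319C(3+s)$, with $C=2$, $2^h$, and $2^{h+1}-2$ respectively. Such an expression is proportional to $s+\theta$, where $\theta>0$ increases with $C$. So there are $0<\theta_1\le\theta_2\le\theta_3$ with
\[
F_h(s)=\text{const}+\log(s+\theta_1)+2\log(s+\theta_2)-\log(s+\theta_3).
\]
This function is concave, and $0<F_h'(1)\le3$. Since $\E s\le1+\eps$, we get $\E F_h(s)\le F_h(1)+3\eps$.

At $s=1$ we have $X_h=3.021+1.276\cdot2^h$, and direct evaluation gives
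\[
\begin{array}{c|ccccc}
h&2&3&4&5&6\\\hline
F_h(1)\le&3.540&3.844&4.306&4.872&5.498
\end{array}
\]
Both $X_h/2^h$ and $X_h/(2X_h-X_1)$ decrease with $h$, so $F_h(1)\le F_6(1)+(h-6)\log2$ for $h\ge6$. Therefore
\[
\sum_{h\ge2}2^{-h}F_h(1)\le\frac{3.540}4+\frac{3.844}8+\frac{4.306}{16}+\frac{4.872}{32}+\frac{5.498+\log2}{32}<1.981 .
\]
By \eqref{eq:z0} and \eqref{eq:F}, the total loss is at most $1.981+1.5\eps+0.024<2.007$.
\end{proof}

The algorithm actually uses the \emph{truncated bids} $\sigma_{ig}(B^d_{ig})^{1/2}$.

\begin{lemma}\label{lem:time}
For a suitable $d=O(\log m)$, Lines 3 and 4 with the truncated bids run in expected polynomial time. Truncation lowers $\E\log\max\{\nu_i,v_i(W_i)\}$ by at most $\eps$ for each $i\in P$.
\end{lemma}
\begin{proof}
Let $e_d=\E[Y_g-Y^d_g]$ and $\gamma=1-\eps/2$. By Lemma~\ref{lem:finite}, $e_d\le1/\eps$ for all $d$. For $d\ge1$, the recursion gives $e_d\le(1-\eps)\sum_{h\ge1}2^{-h}e_{d-h}$. Since $\sum_{h\ge1}(2\gamma)^{-h}=1/(1-\eps)$, induction yields
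\[
e_d\le\gamma^d/\eps\qquad\text{and}\qquad\E[B_{ig}-B^d_{ig}]\le\frac{\gamma^d}{\eps(1-\eps)} .
\]
Let $\Delta_g=\sum_i(B_{ig}-B^d_{ig})$. As $B^d_{ig}\ge1$, truncation lowers each bid on $g$ by a factor of at most $1+\Delta_g$. The distribution of the winner of $g$ therefore changes by at most $\Delta_g$ in total variation.

Recall that $n\le m$. Choose $d=O(\log m)$ with $\sum_g\E\Delta_g\le\eps/(2m)$, and compute the square roots accurately enough to add an error of at most $\eps/(2m)$. The two outcomes can then be coupled to agree with probability at least $1-\eps/m$. The variable $\log\max\{\nu_i,v_i(W_i)\}$ lies in an interval of length $\log m<m$, so its expectation changes by at most $\eps$.

For the running time, we sample a scenario's draws only when it is first inspected, and store them for use by all goods. Computing $Y^d_g$ inspects only children of level less than $d$, and only those of agents with $g\in S_i$. The remaining children contribute zero or a geometric series. By Lemma~\ref{lem:frac}(ii) and (iii), the expected number of agents with $g\in S_i$ is at most $2/\eps$. So the expected number $T_d$ of inspected scenarios satisfies
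\[
T_d\le1+\frac2\eps\sum_{h=1}^{d-1}2^{h-1}T_{d-h}.
\]
By induction, $T_d\le(2+4/\eps)^d=m^{O(1)}$. All numbers have polynomial bit length, because the $\sigma_{ig}$ come from a fixed polynomial-size list of rationals and the depth is logarithmic.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For subadditive valuations with value and demand oracles, there is a randomized algorithm that runs in expected polynomial time and returns an allocation $\mathcal A$ with $\E[\NSW(\mathcal A)]\ge\NSW(\mathcal N)/8.5$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:round} and~\ref{lem:time}, the hypothesis of Lemma~\ref{lem:reduce} holds with $c=7.45>e^{2.008}$. Moreover, $1+(1+\eps)^2c<8.47$. Jensen's inequality gives $\E[\NSW(\mathcal A)]\ge\exp\E\log\NSW(\mathcal A)\ge\NSW(\mathcal N)/8.47$.
\end{proof}

Since $\NSW(\mathcal A)\le\NSW(\mathcal N)$ always, a single run achieves the ratio $8.5$ with probability bounded away from zero. Repeating the algorithm and aborting long runs gives this ratio with high probability, in worst-case polynomial time.

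\section{A Better Ratio for $\XOS$ Valuations}\label{sec:xos}
Under $\XOS$ valuations the goods can be analyzed one at a time, and no simulation is needed.

\begin{theorem}\label{thm:xos}
For $\XOS$ valuations with value and demand oracles, Algorithm~\ref{alg} with the bids $b_{ig}=s_i$ runs in polynomial time and satisfies $\E[\NSW(\mathcal A)]\ge\NSW(\mathcal N)/3.4$.
\end{theorem}
\begin{proof}
Fix $i\in P$ with draw $(S,s)$. Let $\ell$ be a nonnegative additive function with $\ell\le v_i$ and $\ell(S)=v_i(S)=V_i/s$; it is used only in the analysis. Let $Q_g$ be the total bid of the other agents on $g$. It is independent of $(S,s)$, and $\E Q_g\le1$ by Lemma~\ref{lem:frac}(iii).

Given all the draws, agent $i$ wins each $g\in S$ independently with odds $s/Q_g$. Since $\ell(g)\le\nu_i$, Proposition~\ref{prop:odds}(a) gives
\[
\soft{v_i(W_i)/\nu_i}\ge\sum_{g\in S}\frac{\ell(g)}{\nu_i}\,\chi(s/Q_g)
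\ge\frac{V_i}{\nu_i}\sum_{g\in S}\frac{\ell(g)}{\ell(S)}\cdot\frac1{1.021s+1.271Q_g}.
\]
Apply Proposition~\ref{prop:log}, and then use concavity of the logarithm twice:
\begin{align*}
\E\log\max\{\nu_i,v_i(W_i)\}&\ge\log V_i-0.024-\E\sum_{g\in S}\frac{\ell(g)}{\ell(S)}\log(1.021s+1.271Q_g)\\
&\ge\log V_i-0.024-\log\big(1.021(1+\eps)+1.271\big)\ \ge\ \log(V_i/2.35).
\end{align*}
Lemma~\ref{lem:reduce} gives a ratio of at most $1+2.35(1+\eps)^2<3.36$. This leaves room for the error of sampling with finitely many bits.
\end{proof}

\section{Lorenz Domination and $p$-Mean Welfare Under Binary $\XOS$ Valuations}
This section assumes binary $\XOS$ valuations and uses only value queries. A set $S$ is \emph{non-wasteful} for agent $i$ if $v_i(S)=|S|$. We use two facts from \cite{BV21}. Subsets of non-wasteful sets are non-wasteful. Also, every set $S$ contains a non-wasteful subset of size $v_i(S)$, which can be found with polynomially many value queries.

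An allocation $\mathcal A$ is \emph{$c$-Lorenz dominating} if, for every allocation $\mathcal O$ and every $k$, the sum of the $k$ smallest values in $\mathcal O$ is at most $c$ times the corresponding sum in $\mathcal A$. Such an allocation is a $c$-approximation for every symmetric, concave, nondecreasing, positively homogeneous welfare function \cite{MOA11}. These include the $p$-mean welfare $(\frac1n\sum_iv_i(A_i)^p)^{1/p}$ for all $p\le1$, with its limits at $p=0$ and $p=-\infty$.

Our algorithm repeatedly doubles the bundles, and it \emph{freezes} a group of agents whenever it can certify that they compete for few goods. Let $F$ denote the set of goods held by the currently frozen agents.

\begin{lemma}\label{lem:tree}
Suppose each unfrozen agent holds a non-wasteful bundle of size $r/2$ or $r$, and an unfrozen agent $a$ holds $r/2$ goods. In polynomial time, while giving some unfrozen agents new non-wasteful bundles of size $r$, one can either
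\begin{enumerate}
\item[(a)] give such a bundle to $a$, or
\item[(b)] find a nonempty set $I$ of unfrozen agents and a set $C$ of goods, with $|C|\le28r|I|$ and $v_i([m]\setminus(C\cup F))<6r$ for all $i\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain disjoint layers $L_0=\{a\},L_1,\dots,L_\ell$ of unfrozen agents, starting with $\ell=0$. For each $t<\ell$, more than half of the agents in $L_t$ have a \emph{candidate}, which is a non-wasteful set of $6r$ goods. Candidates are pairwise disjoint and avoid $F$. Those of layer $t$ also avoid the bundles of $L_0\cup\dots\cup L_t$. The layer $L_{t+1}$ consists of the agents who hold a good in some candidate of layer $t$. A candidate is \emph{ready} if at least $r$ of its goods are unassigned.

At the start of each round, every layer $t<\ell$ has fewer than $|L_t|/10$ ready candidates. It thus has at least $\frac25|L_t|$ candidates that each contain more than $5r$ assigned goods. Bundles have size at most $r$, so $|L_{t+1}|\ge2|L_t|$. A round has two steps.

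\emph{Build.} Go through $L_\ell$, and give each agent a candidate obeying the rules above if one exists. If at least half of $L_\ell$ gets none, return these agents as $I$. Take $C$ to be the union of all candidates and all bundles of agents in the layers. Then $|C|\le7r\sum_t|L_t|\le14r|L_\ell|\le28r|I|$, and (b) holds. Otherwise, form $L_{\ell+1}$ and increment $\ell$.

\emph{Collapse.} While layer $t=\ell-1$ has at least $|L_t|/10$ ready candidates, do the following. The owner of each of them replaces her bundle by $r$ unassigned goods of her candidate. If $t=0$, stop with (a). Otherwise, remove these owners from $L_t$, discard $L_{t+1}$ and the candidates of layer $t$, and set $\ell=t$.

The new bundles meet no remaining candidate. Among the remaining candidates, the released bundles meet only those of layer $t-1$, which is tested next. Hence all invariants hold when the round ends.

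To bound the number of rounds, consider the sequence $(\lfloor\log_{10/9}|L_t|\rfloor)_{t\le\ell}$ at the start of a round. A round either appends an entry, or lowers one entry and deletes all later ones. So the sequence, followed by $\infty$, decreases lexicographically. It is also strictly increasing in $t$, and hence determined by a subset of $\{0,\dots,\lfloor\log_{10/9}n\rfloor\}$. There are only $n^{O(1)}$ such subsets.
\end{proof}

\begin{theorem}\label{thm:lorenz}
For binary $\XOS$ valuations, a $69$-Lorenz dominating allocation can be computed in deterministic polynomial time with value queries. In particular, one allocation is a $69$-approximation to the optimal $p$-mean welfare for all $p\in[-\infty,1]$.
\end{theorem}
\begin{proof}
Start with a maximum matching between the agents and the goods they value. Let $Z$ be the set of unmatched agents. Freeze the set $I_0\supseteq Z$ of agents reachable from $Z$ by alternating paths. Every good valued by an agent of $I_0$ is held within $I_0$.

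Then run stages $r=2,4,8,\dots$ until everyone is frozen. At the start of stage $r$, each unfrozen agent holds $r/2$ goods. Apply Lemma~\ref{lem:tree} as long as some unfrozen agent holds only $r/2$ goods. In case (b), trim the bundles of $I$ to size $r/2$ and freeze $I$. There are $O(\log m)$ stages, each with at most $2n$ calls. Let $\mathcal A$ be the final allocation.

Let $\mathcal O$ be any allocation; we may assume its bundles are non-wasteful. For a nonnegative integer vector $x$, the sum of the $k$ smallest entries equals the maximum of $k\theta-\sum_i(\theta-x_i)^+$ over integers $\theta\ge0$. It therefore suffices to show, for integers $\theta\ge1$, that
\begin{equation}\label{eq:lorenz}
\sum_i(\theta-69|A_i|)^+\le\sum_i(\theta-|O_i|)^+ .
\end{equation}
If $\theta\le69$, the left side is $\theta|Z|$. Since $\sum_{i\in I_0}|O_i|\le|I_0|-|Z|$, the right side is at least $\theta|I_0|-(|I_0|-|Z|)\ge\theta|Z|$.

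If $\theta>69$, the set $J=\{i:69|A_i|<\theta\}$ consists of $I_0$ and all agents frozen up to some stage. Let $D$ be the union of their bundles and of the sets $C$ returned in those stages. An agent frozen in stage $r$ has $|A_i|=r/2$. Hence $|D|\le57\sum_{i\in J}|A_i|$, and each $i\in J$ satisfies $|O_i\setminus D|\le v_i([m]\setminus D)\le12|A_i|$. The bundles $O_i$ are disjoint, so $\sum_{i\in J}|O_i|\le69\sum_{i\in J}|A_i|$. Thus the right side of \eqref{eq:lorenz} is at least $\sum_{i\in J}(\theta-|O_i|)\ge\sum_{i\in J}(\theta-69|A_i|)$, which is the left side.
\end{proof}

\section{Conclusion and Future Work}
With polynomially many demand queries, the best approximation ratio for Nash social welfare lies between $2$ and $8.5$ for subadditive valuations, and between $e/(e-1)$ and $3.4$ for $\XOS$ valuations. It remains open whether these ratios equal those of social welfare. Our analysis credits an agent with either her reserved good or her other goods, never both, so closing the gaps seems to require rounding the two together. It would also be useful to evaluate the recursive bids faster, and to derandomize the rounding.

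\appendix
\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:prelim}
\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $\lambda(z)=1+\frac2e(1-e^{(e-z)/2})$. Define $\phi(z)=\max\{0,\lambda(z)\}$ for $z\le e$, and $\phi(z)=\log z$ for $z\ge e$. As a function of $u=e^{-z/2}$, the logarithm $\log z$ is convex on the range $z\ge2$, and $\lambda$ is its tangent line at $z=e$. So $\phi$ is convex in $u$, and Jensen's inequality gives $\E\phi(Z)\ge\phi(\soft Z)$. It remains to check that
\[
0\le\log\max\{1,z\}-\phi(z)\le0.024 .
\]
For $z\ge e$ the difference is zero. The same holds for $z\le1$, since $\lambda$ is increasing and $\lambda(1)<-0.001$.

On $[1,e]$, let $\delta(z)=\log z-\lambda(z)$; it suffices to show $0\le\delta\le0.024$. We have $\delta'(z)=(1-e^{-\eta(z)})/z$, where $\eta(z)=1-\log z+(z-e)/2$. The function $\eta$ is convex, with $\eta(e)=0$, $0<\eta(1.4)<0.005$, and $\eta(1.45)<0$. Hence $\delta$ increases up to a point of $[1.4,1.45]$ and decreases afterwards. As $\delta(1)>0=\delta(e)$, it is nonnegative. Finally, $\delta(1.4)<0.0231$ and $\delta'<0.005$ on $[1.4,1.45]$, so $\delta<0.024$.
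\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odds}]
Let $c=e^{-1/2}$. The inequality $\log x\ge2(x-1)/(x+1)$ for $x\ge1$ gives
\[
\frac1{\chi(a)}\le\frac{1+c}{4(1-c)}+\frac1{2(1-c)a}\le1.021+\frac{1.271}a .
\]
For (b), put $u=t+1/t\ge2$. Then
\[
\exp\Big(-\frac{\chi(at)+\chi(a/t)}2\Big)=\frac{1+c^2a^2+cau}{1+a^2+au}.
\]
The right side is monotone in $u$. It equals $e^{-\chi(a)}$ at $u=2$ and tends to $e^{-1/2}$ as $u\to\infty$, so it is at most the larger of these two numbers.
\end{proof}

\section{Missing Proof from Section~\ref{sec:nsw}}\label{app:frac}
\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Set $V_i=0$ if $\nu_i=0$, and consider only the other $n'\le n$ agents. For $x$ in the configuration polytope on $G$, let $V_i(x)=\sum_Sx_{iS}v_i(S)$ and $u_i(x)=\eps\nu_i+V_i(x)$. Any two values of $u_i$ differ by a factor of at most $K=(m+1)/\eps$.

Start at $x=0$, and find a vertex $x'$ maximizing $\sum_iu_i(x')/u_i(x)$. If this sum exceeds $(1+\eps)n'$, replace $x$ by $(1-\xi)x+\xi x'$, where $\xi=\eps/(2K^2)$, and repeat. Since $\log(1+t)\ge t-t^2$ for $t\ge-1/2$, each step raises $\sum_i\log u_i(x)$ by at least
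\[
n'(\xi\eps-\xi^2K^2)=n'\eps^2/(4K^2).
\]
The total increase is at most $n'\log K$, so there are polynomially many steps. Let $V_i=V_i(x)$ at termination. Comparing with the integral point $(N_i\cap G)_i$, and using $u_i(x)\le(1+\eps)U_i$, proves (i).

Now fix $i\in P$ and let $\theta=V_i/\eps>\nu_i$. Cut each set $S$ in the support of $x_i$ into pieces by scanning its goods and closing a piece as soon as its value reaches $\theta$. Closed pieces have value in $[\theta,2\theta]$, and at most one further piece remains, of value less than $\theta$. Give each piece of $S$ the weight $x_{iS}$. This leaves the load on every good unchanged.

By subadditivity, the total weighted value of the pieces is some $V'\ge V_i$. Their total weight is at most $1+V'/\theta$. Multiply all weights by $V_i/V'$ and discard the pieces of value zero. The resulting weights $\bar x_T$ satisfy
\[
\sum_T\bar x_Tv_i(T)=V_i,\qquad\sum_T\bar x_T\le1+\eps .
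\]
Let $\mathcal D_i$ choose the piece $T$ with probability $\bar x_Tv_i(T)/V_i$, and set $s_i=V_i/v_i(T)\ge\eps/2$. Then $\E s_i=\sum_T\bar x_T$, which gives (ii). Also, $\E[s_i\one\{g\in S_i\}]=\sum_{T\ni g}\bar x_T\le\sum_{S\ni g}x_{iS}$, which gives (iii).
\end{proof}

\end{document}
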